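\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Diff}{{\mathbb D}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf HAMILTON PATHS WITH AN EVEN CYCLE IN EVERY UNION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,c\Nat)$ be the largest number of Hamilton paths in $K_n$ whose pairwise unions all contain a cycle of length divisible by $c$. K\"orner, Messuti and Simonyi proved that $M(n,2\Nat)$ is at least of order $n!/n^2$, and at most $(n-1)!/2$ for odd $n$ and $n!/8$ for even $n$. We settle the odd case by showing that $M(n,2\Nat)=(n-1)!/2$ for every odd $n\ge3$. For even $n$ we improve both bounds by a power of $n$, to
$$\frac{n!}{n^{2/3+o(1)}}\le M(n,2\Nat)\le\frac{n!}{\sqrt{2n}}.$$
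Hence the order of magnitude depends on the parity of $n$. We also show that $M(n,c\Nat)=n!\,2^{-\Theta(n)}$ for each fixed $c\ge3$.
\end{abstract}

\section{Introduction}

Shannon's zero-error capacity \cite{S} asks for a largest set of objects that differ pairwise in a prescribed way. K\"orner and Malvenuto \cite{KM} studied questions of this kind for permutations. K\"orner, Messuti and Simonyi \cite{KMS} carried them over to Hamilton paths of a complete graph, regarding two paths as different when their union has a cycle with length in a given set. They found the exact answer for the set of odd lengths. Their main theorem concerns the set of even lengths. It leaves a gap of order $n$ when the number $n$ of vertices is odd, and of order $n^2$ when $n$ is even.

Later research has concentrated on a single cycle length. Kov\'acs and Solt\'esz \cite{KS} solved the problem for triangles. For $4$-cycles the answer is $n^{n/2+o(n)}$, by the work of Cohen, Fachini and K\"orner \cite{CFK} and of Harcos and Solt\'esz \cite{HS}. Longer even cycles are treated in \cite{So,HS,BT}. For even cycles of unrestricted length, the papers \cite{CFK,HS,BT} quote the result of \cite{KMS}, and we know of no earlier improvement of it.

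Here we close the gap for odd $n$, where the upper bound of \cite{KMS} turns out to be exact. For even $n$ we show that neither of the old bounds has the right order, and that the optimum is polynomially larger than $(n-1)!$. We do not determine the exact exponent in the even case. In the last section we show that divisibility by any integer larger than $2$ costs an exponential factor.

\section{Paths and even cycles}

For $\Diff\subseteq\Nat$, let $M(n,\Diff)$ be the maximum size of a family of undirected Hamilton paths in $K_n$ in which every two members have a cycle with length in $\Diff$ in their union. Theorem 1 of \cite{KMS} gives
$$\frac{n!}{2\big[n-3+\binom{\lceil n/2\rceil+1}{2}\big]}\le M(n,2\Nat)\le\frac{n!}{2n}\qquad\text{for odd $n$},$$
$$\frac{n!}{2\binom{n/2+1}{2}}\le M(n,2\Nat)\le\frac{n!}{8}\qquad\text{for even $n$}.$$

The vertex set of $K_n$ is $[n]$. A \emph{word} is a possibly empty sequence of distinct vertices. We write $|P|$ for the length of a word $P$ and $\rev P$ for its reverse. Each Hamilton path is described by two words of length $n$, which are reverses of each other. Two distinct Hamilton paths \emph{conflict} if their union has no even cycle.

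The following description of conflicts is contained in the proof of \cite[Theorem 1]{KMS}. We include a short proof.

\begin{lemma}\label{conflict}
Let $H$ and $H'$ be Hamilton paths, and let $x$ be a word of $H$. Then $H$ and $H'$ conflict if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] $n$ is odd, and $H$, $H'$ are distinct paths in the same Hamilton cycle.
\item[(b)] $x=PQR$, where $Q$ is nonempty and $P$, $R$ have even length and are not both empty, and $\rev PQ\rev R$ is a word of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x=12\dots n$. Call the edges of $H'$ outside $H$ \emph{chords}. A chord $\{i,j\}$ with $i<j$ forms a cycle with its \emph{span}, the subpath of $H$ from $i$ to $j$. In cases (a) and (b) there are one or two chords, and their spans are edge-disjoint and have an even number of edges. So the paths conflict.

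Conversely, suppose that they conflict. Then $j-i$ is even for each chord $\{i,j\}$. If two spans shared an edge, the two odd cycles would meet in a path, and their symmetric difference would be an even cycle. Hence the spans are edge-disjoint. In particular, if $\{1,n\}$ is a chord, it is the only one and (a) holds. Assume that it is not a chord.

Let $\{i,j\}$ be a chord with $i<j$. Every edge of $H'$ lies within one of the intervals $[1,i]$, $[i,j]$, $[j,n]$. Since $H'$ is connected, it joins $i$ to a smaller vertex if $i>1$, it joins $j$ to a larger vertex if $j<n$, and it joins $i$ or $j$ to a vertex between them. All degrees in $H'$ are at most $2$, so $i=1$ or $j=n$. For the same reason, $\{j-1,j\}\notin H'$ if $i=1$, and $\{i,i+1\}\notin H'$ if $j=n$.

Thus there is at most one chord $\{1,j\}$, at most one chord $\{i,n\}$, and no other chord. If both occur, then $j\le i$. As $H$ and $H'$ have equally many edges, the edges just found are the only edges of $H$ missing from $H'$. This is (b), with $P=1\dots(j-1)$ and $R=(i+1)\dots n$, where a word is taken to be empty if its chord is absent.
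\end{proof}

For odd $n$, case (a) allows at most one path from each Hamilton cycle. We show that all the cycles can be used at once. As in the cycle lemma of Dvoretzky and Motzkin \cite{DM}, the place to cut a cycle is found by an extremal choice.

\begin{theorem}\label{odd}
For every odd $n\ge3$,
$$M(n,2\Nat)=\frac{(n-1)!}{2}.$$
\end{theorem}

\begin{proof}
Each Hamilton path lies in exactly one of the $(n-1)!/2$ Hamilton cycles. This gives the upper bound, as observed in \cite{KMS}.

For the construction, give a word $x=x_1\dots x_n$ the weight
$$w(x)=\sum_{i\text{ odd}}2^{x_i}.$$
Two words have equal weight only if they have the same set of vertices in odd positions. Since $n$ is odd, $w(\rev x)=w(x)$, so the weight of a Hamilton path is well defined. From each Hamilton cycle, select a Hamilton path of maximum weight.

Let $x=PQR$ be a word of a selected path, factored as in (b). Reversing $P$ changes the parity of the position of every vertex of $P$, and of no other vertex. Moving $P$ to the end has the same effect, because $|P|$ is even and $|QR|$ is odd. The word $QRP$ describes a path in the same Hamilton cycle as $x$. Therefore
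$$w(\rev PQR)=w(QRP)\le w(x),$$
with strict inequality if $P$ is nonempty. In the same way,
$$w(PQ\rev R)=w(RPQ)\le w(x),$$
with strict inequality if $R$ is nonempty. The two reversals affect disjoint sets of vertices, so their effects on the weight add up. Hence $w(\rev PQ\rev R)<w(x)$.

Two selected paths lie in different Hamilton cycles. If they conflicted, case (b) of Lemma \ref{conflict} would hold with either of them in the role of $H$. Each would then have smaller weight than the other, which is impossible.
\end{proof}

For even $n$, a family may contain several paths from one Hamilton cycle. Counting such pairs of paths shows that the family must nevertheless have vanishing density.

\begin{theorem}\label{upper}
For every even $n$,
$$M(n,2\Nat)\le\frac{n!}{\sqrt{2n}}.$$
\end{theorem}

\begin{proof}
Let $\mathcal F$ be a family without conflicts, and let $X$ be the set of the $2|\mathcal F|$ words of its paths. Call two words of length $n$ equivalent if they differ by a cyclic shift through an even number of positions. There are $2\cdot n!/n$ equivalence classes. By the Cauchy--Schwarz inequality, the number of ordered pairs of equivalent, possibly equal, words in $X$ is at least
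$$\frac{n|X|^2}{2\cdot n!}=\frac{2n|\mathcal F|^2}{n!}.$$
Each such pair can be written uniquely as $(UV,VU)$ with $|U|$ even and $V$ nonempty. Assign to it the word $\rev UV$.

We claim that this assignment is injective. Suppose that two different pairs $(UV,VU)$ and $(U'V',V'U')$ receive the same word. Then $|U|\ne|U'|$, say $|U|<|U'|$. Write the common word as $PQR$ with $P=\rev U$ and $R=V'$. All three factors have even length, and $Q$ and $R$ are nonempty. The set $X$ contains $UV=\rev PQR$. It also contains the reverse of $V'U'$, which is $PQ\rev R$. These two words describe conflicting paths by Lemma \ref{conflict}, and the claim follows.

Hence $2n|\mathcal F|^2/n!\le n!$, which is the stated bound.
\end{proof}

The construction for even $n$ needs two tools. The first is a variant of an edge colouring of Mubayi \cite{Mu}. Like the colouring of Cameron and Heath \cite{CH}, it records the directions in which coordinates differ.

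\begin{lemma}\label{colour}
Let $d\ge1$ and $n\le2^{d^2}$. There is a symmetric function $\chi:[n]^2\to\{0,1,\dots,4^d\}$ such that
\begin{enumerate}
\item[(i)] $\chi(a,b)=0$ if and only if $a=b$;
\item[(ii)] if $a\le b\le c$ and $a\ne c$, then $\chi(a,b)\ne\chi(b,c)$;
\item[(iii)] if $a<b<c<e$ and $\chi(a,b)=\chi(c,e)$, then $\chi(b,c)\ne\chi(a,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be the digits of $a-1$ in base $2^d$. For $a<b$ the set $S(a,b)=\{j:a_j<b_j\}$ is nonempty. Give the pair $\{a,b\}$ the colour $(S(a,b),a_i)$, where $i=\min S(a,b)$. Number these colours by distinct integers from $1$ to $4^d$, and put $\chi(a,a)=0$.

Property (i) is clear, and it gives (ii) when $b\in\{a,c\}$. If $a<b<c$ and $\chi(a,b)=\chi(b,c)$, then $a_i=b_i$ for $i=\min S(a,b)$, which contradicts $i\in S(a,b)$.

For (iii), let $i=\min S(a,b)=\min S(c,e)$, so that $a_i=c_i$. Then $c_i<b_i$ and $a_i<e_i$. Thus $i$ belongs to $S(a,e)$ but not to $S(b,c)$.
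\end{proof}

The second tool is a parity. The \emph{links} of a word $y=y_1\dots y_l$ are the disjoint pairs $\{y_{2i},y_{2i+1}\}$ with $1\le i\le(l-1)/2$. Such a link is \emph{decreasing} if $y_{2i}>y_{2i+1}$. Let $\eps(y)$ be the number of inversions of $y$ plus the number of its decreasing links, taken modulo $2$. From now on, ``between'' refers to the order of the integers.

\begin{lemma}\label{sign}
Let $y=PS$, where $P=u\dots w$ has positive even length and $S$ starts with $v$. The links of $\rev PS$ are those of $y$, with $\{w,v\}$ replaced by $\{u,v\}$. Moreover, $\eps(\rev PS)=\eps(y)$ if and only if $v$ is between $u$ and $w$.

If $y$ is any word of positive even length, then $\rev y$ has the same links as $y$, and $\eps(\rev y)\ne\eps(y)$.
\end{lemma}

\begin{proof}
Swapping the two entries of a link changes the parity of both terms of $\eps$. Exchanging the places of two links changes the parity of neither. So both operations preserve $\eps$.

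The interior of $P$ consists of whole links, and reversing it therefore preserves $\eps$ and the set of links. It remains to exchange $u$ and $w$. This changes the parity of the number of inversions and replaces the link $wv$ by $uv$. The number of decreasing links changes by one if $v$ is between $u$ and $w$, and is unchanged otherwise.

The same argument proves the second statement, since the first and last entries of a word of even length belong to no link.
\end{proof}

Combining the two statements, we see that for words of even length the first one also holds for suffixes.

We shall use $\eps$ together with sums of link colours. For related colourings of flip graphs of matchings, see \cite{FM,CRT}. The main additional idea here is to keep the two endpoints of a path in one short interval of $[n]$, without prescribing which interval.

\begin{theorem}\label{lower}
For every even $n\ge64$,
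$$M(n,2\Nat)\ge\frac{n!}{n^{2/3}\,2^{\,22+8\sqrt{\log_2n}}}.$$
\end{theorem}

\begin{proof}
Let $k=2\lfloor n^{1/3}/4\rfloor$, so that $n^{1/3}/4\le k\le n^{1/3}/2$. Divide $[n]$ into \emph{blocks} by placing $v$ in block number $\beta(v)=\lceil v/k\rceil$. We identify each block with its number. Take $\chi$ from Lemma \ref{colour} with $d=\lceil\sqrt{\log_2n}\rceil$, and take a prime $p$ with $4^d<p<2\cdot4^d$. The \emph{colour} of a link $f=\{a,b\}$ is $\chi_f=\chi(\beta(a),\beta(b))$, regarded as an element of $\mathbb F_p$. For any word $y$ put
$$\sigma(y)=\Big(\eps(y),\ \sum_f\chi_f,\ \sum_f\chi_f^2\Big)\in\mathbb F_2\times\mathbb F_p\times\mathbb F_p,$$
where $f$ runs through the links of $y$.

Call a word $x=x_1\dots x_n$ \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] $x_1$ is odd, $x_n$ is even, and both lie in the same block $U$.
\item[(A2)] There is no block $W$ such that some link of $x$ lies within $W$ and some link of $x$ has one vertex in $U$ and the other in $W$.
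\end{enumerate}
In (A2) we allow $W=U$, and then the condition says that no link lies within $U$. By (A1), different admissible words describe different paths.

Let $x^*$ be the prefix of $x$ that ends with the vertex $1$. The \emph{type} of $x$ is
$$\big(\sigma(x),\ \sigma(x^*),\ |x^*|\bmod2\big).$$
We show that admissible words of the same type never describe conflicting paths, and then we count the admissible words. We start with an observation.

\begin{quote}
$(*)$ If no link of a word $y$ lies within the block of its first entry, then reversing a proper prefix of positive even length changes $\sigma(y)$.
\end{quote}
Indeed, take $u,v,w$ as in Lemma \ref{sign}. If $v$ is not between $u$ and $w$, then $\eps$ changes. Otherwise $\beta(v)$ is weakly between $\beta(u)$ and $\beta(w)$. Also $\beta(u)\ne\beta(w)$, or else the link $\{w,v\}$ would lie within the block of $u$. By Lemma \ref{colour}(ii), the removed link and the added link have different colours, so the sum of the colours changes. This proves $(*)$. For words of positive even length we have $\sigma(\rev y)=\sigma(y)+(1,0,0)$, so the analogue of $(*)$ for the last entry and suffixes holds too.

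Now suppose that $x$ and $x'$ are admissible, have the same type, and describe conflicting paths. By Lemma \ref{conflict} we have $x=PQR$ as in (b), and $x'$ is either $\rev PQ\rev R$ or its reverse $R\rev QP$.

\medskip\noindent
\emph{Case 1: $x'=\rev PQ\rev R$.} If $P$ is empty, the suffix form of $(*)$ gives $\sigma(x')\ne\sigma(x)$. So $P$ is nonempty. The position of the vertex $1$ has the same parity in $x$ and in $x'$, and hence this vertex lies in $Q$. Thus $x^*=PS$ and $(x')^*=\rev PS$ for a nonempty word $S$. The links of $x^*$ are links of $x$, so $(*)$ applies to $x^*$. It gives $\sigma((x')^*)\ne\sigma(x^*)$, a contradiction.

\medskip\noindent
\emph{Case 2: $x'=R\rev QP$.} If $R$ were empty, $x'$ would start with the even vertex $x_n$. If $P$ were empty, $x'$ would end with the odd vertex $x_1$. Both are excluded by (A1), so we can write
$$P=u_1\dots w_1,\qquad Q=v_1\dots v_2,\qquad R=w_2\dots u_2.$$
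By (A1), the endpoints $u_1,u_2$ of $x$ lie in one block $U$, and the endpoints $w_2,w_1$ of $x'$ lie in one block $W$. Put $V_i=\beta(v_i)$. Let $b_i=1$ if $v_i$ is between $u_i$ and $w_i$, and $b_i=0$ otherwise.

We pass from $x$ to $x'$ by reversing the prefix $P$, then the suffix $R$, and then the whole word. By Lemma \ref{sign}, this replaces the link $\{w_i,v_i\}$ by $\{u_i,v_i\}$ for $i=1,2$ and keeps all other links. The lemma also gives
$$0=\eps(x')-\eps(x)\equiv(1+b_1)+(1+b_2)+1\pmod2.$$
So exactly one $b_i$ equals $1$. The rest of the argument is symmetric in the two indices, and we assume $b_1=1$ and $b_2=0$. Then $V_1$ is weakly between $U$ and $W$, while $V_2$ is not strictly between them. Moreover $U\ne W$, since otherwise the link $\{w_1,v_1\}$ of $x$ would lie within $U$.

As $p$ is odd, two elements of $\mathbb F_p$ are determined up to order by their sum and the sum of their squares. Hence $\sigma(x)=\sigma(x')$ gives an equality of multisets
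$$\{\chi(U,V_1),\chi(U,V_2)\}=\{\chi(W,V_1),\chi(W,V_2)\}.$$
By Lemma \ref{colour}(ii) we have $\chi(U,V_1)\ne\chi(W,V_1)$. Therefore
\begin{equation}\label{opposite}
\chi(U,V_1)=\chi(W,V_2)\qquad\text{and}\qquad\chi(W,V_1)=\chi(U,V_2).
\end{equation}

Suppose that one of the two values in \eqref{opposite} is $0$. By Lemma \ref{colour}(i), $(V_1,V_2)$ is $(U,W)$ or $(W,U)$. Then one of the links $\{w_1,v_1\}$, $\{w_2,v_2\}$ of $x$ lies within $W$ and the other joins $W$ to $U$. This contradicts (A2).

So both values are nonzero. Then $V_1$ is strictly between $U$ and $W$, and $V_2$ is smaller than both or larger than both. Write these four numbers in increasing order as $a<b<c<e$. The set $\{U,W\}$ is $\{a,c\}$ or $\{b,e\}$. In either case \eqref{opposite} says that $\chi(a,b)=\chi(c,e)$ and $\chi(b,c)=\chi(a,e)$. This contradicts Lemma \ref{colour}(iii) and completes Case 2.

\medskip
It remains to count. There are at least $\lfloor n/k\rfloor(k/2)^2\ge nk/8$ pairs $(x_1,x_n)$ satisfying (A1). Fix one, and order the other vertices uniformly at random. Given the entries in at most three inner positions, the entry in another inner position belongs to a prescribed block with probability at most
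$$\frac{k}{n-5}\le\frac{2k}{n}\le q:=n^{-2/3}.$$
So the probability that some link lies within $U$ is at most $(n/2)q^2\le1/8$. A violation of (A2) with $W\ne U$ involves an ordered pair of distinct links, and there are at most $n^2/4$ such pairs. The first entry of the first link determines $W$. The other three entries then fall into the required blocks with probability at most $2q^3$. Such a violation therefore has probability at most $n^2q^3/2=1/2$.

Thus (A2) holds with probability more than $1/4$, and the number of admissible words is at least
$$\frac{nk}{8}\cdot\frac{(n-2)!}{4}\ge\frac{n!}{2^7n^{2/3}}.$$
The number of types is at most $8p^4<2^{7+8d}\le2^{15+8\sqrt{\log_2n}}$. The admissible words of a most frequent type give the required family.
\end{proof}

So the ratio $M(n,2\Nat)/(n-1)!$ equals $1/2$ for odd $n$, while for even $n$ it lies between $n^{1/3-o(1)}$ and $\sqrt{n/2}$.

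\section{Related problems}

For a general modulus $c$, the proof of \cite[Theorem 2]{KMS} gives $M(n,c\Nat)\ge(n/c)!$ when $c$ divides $n$. Two known results on graph minors lead to a much larger lower bound. On the other hand, a loss by only a polynomial factor is impossible once $c\ge3$.

\begin{theorem}\label{modulus}
For every integer $c\ge3$ there is a constant $A$ such that, for all $n\ge2$,
$$\frac{n!}{A^n}\le M(n,c\Nat)\le\frac{n!}{2^{1+\lfloor(n-1)/8\rfloor}}.$$
\end{theorem}

\begin{proof}
By Alon and Krivelevich \cite[Theorem 2]{AK}, there is a $g=g(c)$ such that every graph with a $K_g$ minor has a cycle of length divisible by $c$. By Norine, Seymour, Thomas and Wollan \cite{NSTW}, there is a $C=C(g)$ such that at most $n!\,C^n$ graphs on $[n]$ have no $K_g$ minor.

A union of two Hamilton paths has fewer than $2n$ edges, so it arises from at most $3^{2n}$ ordered pairs of paths. Hence at most $n!(9C)^n$ ordered pairs $(H,H')$, including those with $H=H'$, have no cycle of length divisible by $c$ in their union. By symmetry, each of the $n!/2$ paths $H$ has at most $2(9C)^n$ such partners $H'$. Choosing paths greedily gives a family of size at least $n!/(4(9C)^n)$.

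For the upper bound we use two paths on $[9]$ with the same endpoints, $L=123456789$ and $L'$. If $c\ne4$, let $L'=143256789$. Then $L\cup L'$ is a $K_{2,3}$ with a pendant path, and all its cycles have length $4$. If $c=4$, let $L'=156782349$. Then $L\cup L'$ is a subdivision of $K_4$ with branch vertices $2,4,5,8$, and its seven cycles have lengths $5,5,6,6,6,7,9$. In both cases no cycle length is divisible by $c$.

Take $t=\lfloor(n-1)/8\rfloor$ edge-disjoint subpaths with eight edges in a fixed Hamilton path. Traverse each of them according to either $L$ or $L'$. This gives a set $\mathcal K$ of $2^t$ Hamilton paths. Every cycle in their union lies within one copy of $L\cup L'$. So a family counted by $M(n,c\Nat)$ has at most one member in each image of $\mathcal K$ under a permutation of $[n]$. Averaging over all permutations shows that the family contains at most a fraction $2^{-t}$ of the $n!/2$ Hamilton paths.
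\end{proof}

The main question left open is the order of $M(n,2\Nat)$ for even $n$. If it is $n!/n^{\alpha+o(1)}$, then Theorems \ref{upper} and \ref{lower} give $1/2\le\alpha\le2/3$. In our construction the exponent $2/3$ comes from condition (A2), whose expected number of violations is of order $k^3/n$. An improvement along these lines would have to separate the conflicts with $\{V_1,V_2\}=\{U,W\}$ instead of discarding the words involved.

\end{document}
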